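# A Two-Step Proof That Announcing Policies Preserves Unique Zero-Sum Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

Sokota et al. (2023) proved that, when every subgame of a two-player zero-sum game has a unique regularized equilibrium, making the players announce their policies does not change equilibrium play. Their theorem allows such games to be solved as perfect-information games. Its proof goes through a policy-lifting map and five auxiliary results. We give a proof with a single lemma, argued in two short steps. First, with or without announcements, an equilibrium earns the subgame value from every belief that it reaches. Second, only one decision rule at each belief is compatible with that fact. The argument needs no convexity or continuity, and it never shows separately that the two games have the same value.

## 1 Introduction

Backward induction requires a state that summarizes the past. Under imperfect information, a natural candidate is the distribution over histories given public information, which the players can track if they announce their policies as they go (Nayyar et al., 2013). In a two-player zero-sum (2p0s) game, such announcements produce the *public belief alternating Markov game* (PuB-AMG). Equilibria of the PuB-AMG can be exploitable in the original game, because a player who has heard the opponent's policy has no need to guard against any other.

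The main theorem of Sokota et al. (2023, Theorem 5.3) says that this cannot happen when the objective has a unique equilibrium in every subgame. Their proof, the only one we know of, works by comparing the two games. It lifts policies into the PuB-AMG and shows that lifting preserves best-response values, exploitability, and the value of the game. It then proves one lemma on restricting equilibria to subgames and another on first moves, and ends with an induction.

This work replaces the comparison with one statement that holds in both games for the same reason: *at any belief it reaches, an equilibrium plays the first move of the subgame that starts there*. Three features of the resulting proof are worth noting:

1. It is short. One deviation and one concatenation of policies take the place of the lifting map and the five auxiliary results.
2. It is self-contained. It uses only the definition of equilibrium and the law of total expectation.
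3. It keeps the full generality of the theorem. The regularized reward is arbitrary, and the PuB-AMG equilibrium need not be subgame perfect.

## 2 Notation

### 2.1 Finite-Horizon Sequential Games

We work in the model of Sokota et al. (2023). A game lasts $T$ steps and has finitely many actions $\mathbb A$ and histories. It has the following structure.

- A history $h$ determines an action-observation history (AOH) $h_i$ for each player $i\in\{0,1\}$.
- Each AOH determines the public history, which grows by one public observation per step.
- The public history determines the acting player $\iota$.
- The first history is drawn from a distribution $\mu$ supported on one public history. Later histories are drawn from a kernel that depends on the current history and action.

A policy $\pi_i$ maps the AOHs at which $i$ acts to $\Delta(\mathbb A)$. A *decision rule* at a public history $x$ maps the acting player's AOHs at $x$ to $\Delta(\mathbb A)$. Distinct public histories share no AOH, so a joint policy $\pi$ is simply a choice of one decision rule $\pi(x)$ for each $x$.

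Player 0 maximizes, and player 1 minimizes, an objective

$$\mathfrak J(\pi)=\mathbb E_\pi\Big[\sum_{t=0}^{T-1}\mathfrak R\big(H^t,A^t,\pi(H^t_\iota)\big)\Big],$$

where $\mathfrak R$ is any real-valued function. An *equilibrium* is a joint policy from which neither player can profitably deviate. A policy *guarantees* a number if, against every opposing policy, the return is at least that number (for player 0) or at most that number (for player 1).

### 2.2 Subgames

A *public belief state* (PBS) $b$ is a distribution over the histories at one public history $x$. The *subgame at $b$* is the game started from $b$, and $\mathfrak J_b$ denotes its objective.

Playing a decision rule $\delta$ at $b$ yields the expected reward

$$r(b,\delta)=\mathbb E_{H\sim b}\,\mathbb E_{A\sim\delta(H_\iota)}\,\mathfrak R\big(H,A,\delta(H_\iota)\big).$$

Conditioning on the next public observation then gives a random successor PBS $B'$, whose law we denote by $P(b,\delta)$. By the law of total expectation,

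$$\mathfrak J_b(\pi)=r(b,\pi(x))+\mathbb E_{B'\sim P(b,\pi(x))}\,\mathfrak J_{B'}(\pi).\tag{1}$$

Here and below, terms involving $B'$ are zero at the final step.

Two rules *agree under $b$* if they coincide at every AOH to which $b$ gives positive probability. Such rules have the same $r$ and $P$. Throughout, *reached* means reached with positive probability.

## 3 The Public Belief Alternating Markov Game

The PuB-AMG starts in state $\mu$. In state $b$, the acting player picks a decision rule $\delta$, the reward is $r(b,\delta)$, and the next state is drawn from $P(b,\delta)$. A joint policy $\tilde\pi$ maps PBSs to decision rules, and $\tilde{\mathfrak J}(\tilde\pi)$ is its expected total reward. As in the formal definition of the correspondence mapping by Sokota et al. (2023, Algorithm 1), we take this map to be deterministic. The rules it selects may be mixed. Proposition 4.3 covers random choices of rule.

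**The Correspondence Mapping.** Under $\tilde\pi$, each reached public history $x$ comes with exactly one PBS $b$. The joint policy $\Pi^\downarrow(\tilde\pi)$ of the original game follows $\tilde\pi(b)$ at the reached AOHs of $x$, and it is arbitrary at unreached AOHs. By (1), $\tilde\pi$ and $\Pi^\downarrow(\tilde\pi)$ reach the same PBSs and earn the same return from each of them.

Since $\Pi^\downarrow(\tilde\pi)$ is specified only where it is reached, we regard two joint policies of a game as the same if they coincide at every AOH that either one reaches. Appendix A.3 shows that the theorem requires this convention, and it notes when the convention can be dropped.

**The Non-Correspondence Problem.** Consider matching pennies in which player 0 moves first, in secret. Once player 0 has announced an even mixture, every rule is optimal for player 1. Hence there is a PuB-AMG equilibrium in which player 1 plays heads, although that policy is exploitable in the original game.

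## 4 Uniqueness-Guaranteeing Objectives

**Definition 4.1** (Sokota et al., 2023)**.** An objective is *uniqueness guaranteeing* (UG) if every subgame has exactly one equilibrium.

We understand uniqueness under the convention above. Any stricter reading strengthens the hypothesis and is therefore also covered. Entropy and KL regularization provide the standard examples (Perolat et al., 2021).

For each PBS $b$, fix an equilibrium $\sigma^b$ of the subgame at $b$, and let $v(b)$ be its return. Both $\sigma^b_0$ and $\sigma^b_1$ guarantee $v(b)$ in that subgame. We write $\pi_*=\sigma^\mu$ for the equilibrium of the original game.

### 4.1 Correspondence of Equilibria

**Theorem 4.2** (Sokota et al., 2023)**.** *Under a UG objective, every equilibrium $\tilde\pi$ of the PuB-AMG satisfies $\Pi^\downarrow(\tilde\pi)=\pi_*$.*

*Proof.* (Sketch) In either game, an equilibrium earns $v(b)$ from each PBS $b$ that it reaches, since otherwise one player would switch to $\sigma^b$ there. So if it plays $\delta$ at $b$, then playing $\delta$ and continuing optimally guarantees $v(b)$. By uniqueness, $\delta$ is the first rule of $\sigma^b$. Thus $\tilde\pi$ and $\pi_*$ never part. ∎

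The complete proof is in Appendix A.1.

### 4.2 Randomized Announcements

Sokota et al. (2023) remark in a footnote that determinism is inessential. The next result makes this precise.

**Proposition 4.3.** *Let the objective be UG, and let PuB-AMG policies map PBSs to lotteries over decision rules. Assume either that the lotteries have finite support, or that $\mathfrak R$ is bounded and Borel and policies are Borel kernels. Then every PuB-AMG equilibrium almost surely visits only PBSs reached by $\pi_*$, and at each of them it plays a rule that agrees with that of $\pi_*$.*

Appendix A.2 contains the proof.

## 5 Discussion

**Where the Savings Come From.** The original proof identifies the first move through a chain of max–min identities that passes from one game to the other and back (Sokota et al., 2023, Lemma B.5). That chain needs the lifting results (Lemma B.1 and Corollaries B.2 and B.3). Moving beyond the first step then needs a restriction result (Lemma B.4).

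We track only the number $v(b)$, and only along equilibrium play. The deviation that determines this number is available in both games and at every depth, so it is made once. What remains is a one-step question about a single subgame of the original game.

**On the Role of Uniqueness.** Uniqueness enters in the last sentence of the proof of Lemma A.1 and nowhere else in the proof of Theorem 4.2. That is the sentence that fails for matching pennies. Consequently, if all subgames have equilibria, it is enough that the *first rule* be unique at the finitely many PBSs reached by $\pi_*$.

## 6 Related Work

**The Correspondence Theorem.** The closest work is that of Sokota et al. (2023), to whom the theorem and the definition of UG are due. Our closing induction follows theirs, and Lemma A.1 at the initial PBS amounts to their Lemma B.5. The deviation in our Step 1 is the textbook argument that equilibria are optimal along their own path, which they use for the original game in Lemma B.4. The fact that a policy ignoring announcements keeps its guarantee is the idea behind their Lemma B.1. Our contribution is the observation that this one deviation, applied to both games, reduces the theorem to equation (2).

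**Recursive Formulas.** Playing one rule and then an optimal policy for the resulting posterior, as in our Step 2, is a classical device in repeated games with incomplete information. See, for example, Renault (2008, Proposition 3.20) and Gensbittel and Oliu-Barton (2014, Proposition 3.4). Delage et al. (2022, Theorem 3.2) prove a Bellman equation for unregularized zero-sum partially observable stochastic games, and Kovařík et al. (2019) develop value functions for depth-limited solving. We do not rely on these results.

**Sound Subgame Solving.** Without uniqueness, soundness can be restored by opt-out values (Burch et al., 2014) or by sampling the iterates of a no-regret algorithm (Brown et al., 2020). Kubicek et al. (2026) bound how far a regularized solution can move from its reference policy, which is a different guarantee from the exact correspondence considered here.

## 7 Conclusion and Future Work

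We derived the correspondence theorem from a single property shared by the equilibria of both games. A natural next step is a quantitative version, in which strong regularization converts an approximate form of equation (2) into a bound on exploitability.

## A Theory

### A.1 Correspondence of Equilibria

**Lemma A.1.** *Let the objective be UG. Suppose that an equilibrium, of either the original game or the PuB-AMG, reaches the PBS $b$ at public history $x$ and plays $\delta$ there. Then $\delta$ agrees with $\sigma^b(x)$ under $b$.*

*Proof.* **Step 1: the equilibrium earns $v(c)$ from every PBS $c$ that it reaches.**

Suppose it earns less, and let $y$ be the public history of $c$. Let player 0 switch to the rules of $\sigma_0^c$ at $y$ and all its extensions, whatever the PBS. This is a legal deviation in both games. Play at all other public histories is unchanged, so $y$ is reached with the same positive probability and the same PBS $c$.

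From there on, player 1 may react to announcements, but still uses just one rule at each reached public history. These rules form an ordinary policy in the subgame at $c$, against which $\sigma_0^c$ earns at least $v(c)$. The deviation is therefore profitable, a contradiction. Symmetrically, if the equilibrium earns more than $v(c)$, player 1 profits by switching to $\sigma^c_1$.

Both $b$ and its successors are reached, so (1) becomes

$$v(b)=r(b,\delta)+\mathbb E_{B'\sim P(b,\delta)}\,v(B').\tag{2}$$

**Step 2: equation (2) determines $\delta$.**

Let $i$ be the player who acts at $b$. In the subgame at $b$, let $\tau_i$ play $\delta$ and then follow $\sigma_i^{b'}$ after the public observation that leads to the successor $b'$. After observations of probability zero, it is arbitrary.

The opponent does not act at $b$, so the successor has law $P(b,\delta)$ against every opposing policy. By (1), $\tau_i$ guarantees the right side of (2), which is $v(b)$. Since $\sigma^b_{-i}$ also guarantees $v(b)$, the pair $(\tau_i,\sigma^b_{-i})$ is an equilibrium of the subgame at $b$. By uniqueness, its first rule $\delta$ agrees with $\sigma^b(x)$ under $b$. ∎

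**Theorem 4.2.** *Under a UG objective, every equilibrium $\tilde\pi$ of the PuB-AMG satisfies $\Pi^\downarrow(\tilde\pi)=\pi_*$.*

*Proof.* Both $\tilde\pi$ and $\pi_*$ start at $\mu$. Whenever both reach a PBS $b$, Lemma A.1 shows that their rules agree under $b$, so they have the same successors. By induction on time, they reach the same PBSs and coincide at every reached AOH. ∎

### A.2 Randomized Announcements

Theorem 4.2 does not depend on this subsection or the next.

*Proof of Proposition 4.3.* Let $g(b)$ be the first rule of $\sigma^b$, made uniform at AOHs of probability zero under $b$. Define

$$e(b,\delta)=r(b,\delta)+\mathbb E_{B'\sim P(b,\delta)}\,v(B')-v(b).$$

For any $\delta$, the policy $\tau_i$ of Step 2 guarantees $v(b)+e(b,\delta)$. Playing it against $\sigma^b_{-i}$ shows that $e\le0$ where player 0 acts and $e\ge0$ where player 1 acts. By Step 2, $e(b,\delta)=0$ only if $\delta$ agrees with $g(b)$. Conversely, applying Step 1 to the subgame at $b$ and its equilibrium $\sigma^b$ gives $e(b,g(b))=0$.

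We next check that $g=(g_0,g_1)$ is an admissible joint policy, which is an issue only in the Borel case. For PBSs $b,c$ at the same public history and every $\pi$, we have

$$|\mathfrak J_b(\pi)-\mathfrak J_c(\pi)|\le T\,\|\mathfrak R\|_\infty\,\|b-c\|_1 .$$

Hence $v$ is continuous and $e$ is Borel. The graph of $g$ consists of the pairs $(b,\delta)$ such that $e(b,\delta)=0$ and $\delta$ is uniform at AOHs of probability zero under $b$, so it is Borel. A map between standard Borel spaces with a Borel graph is Borel (Kechris, 1995, Theorem 14.12), so $g$ is admissible.

Write $B^t$ and $D^t$ for the PBS and the rule at time $t$. Under any joint policy, telescoping gives

$$\tilde{\mathfrak J}=v(\mu)+\mathbb E\sum_{t=0}^{T-1}e(B^t,D^t).$$

For an equilibrium $\tilde\pi$, the signs of $e$ and the equilibrium inequalities therefore yield

$$v(\mu)\ge\tilde{\mathfrak J}(\tilde\pi_0,g_1)\ge\tilde{\mathfrak J}(\tilde\pi)\ge\tilde{\mathfrak J}(g_0,\tilde\pi_1)\ge v(\mu).$$

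Equality holds throughout, so under $(\tilde\pi_0,g_1)$ every term $e(B^t,D^t)$ vanishes almost surely. This pair therefore plays as $g$ does and reaches the same finitely many PBSs. It follows that $\tilde\pi_0$ almost surely agrees with $g$ at each of those PBSs where player 0 acts. The same holds for $\tilde\pi_1$.

By Lemma A.1, $\pi_*$ also agrees with $g$ at every PBS it reaches. Induction on time completes the proof. ∎

### A.3 Unreached Histories

**Remark A.2.** Suppose $\pi_*$ gives every action positive probability wherever it is reached, as happens under entropy regularization. Then it reaches every history that any joint policy can reach. The arbitrary entries of $\Pi^\downarrow(\tilde\pi)$ then affect no return, even after a deviation, so every choice of them gives an equilibrium.

**Remark A.3.** For general UG objectives, nothing can be claimed about those entries. Take $T=2$ and $\mathbb A=\{0,1\}$. Player 0 publicly plays action 1 with probability $p$ and receives the reward $-p^2$. Player 1 then chooses an action $a$ and pays $a$. If $u_k$ is the probability that $a=1$ after player 0 has played $k$, then

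$$\mathfrak J=-p^2+(1-p)u_0+p\,u_1 .$$

The joint policy $p=u_0=u_1=0$ is an equilibrium with return 0. Only $p=0$ guarantees 0 for player 0, and only $u_0=u_1=0$ guarantees 0 for player 1. Each later subgame has the unique solution $a=0$. The objective is thus UG in the strictest sense.

The same behavior is a PuB-AMG equilibrium, and it never reaches the history that follows action 1. So $\Pi^\downarrow$ is free to set $u_1=1$, against which $p=1/2$ earns $1/4$. Agreement at reached AOHs is therefore the strongest conclusion available at this level of generality.
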